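\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dm}{\Delta_{\mathrm{mix}}}

\title{Symbolic Jacobian determinants and the number of steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a symbolic Jacobian determinant counts the solutions of the nonlinear systems that it linearizes. The first part proves a multivariate rule of signs. For operator monotone nonlinearities, the number of solutions with negative Jacobian determinant is at most a weighted number of negative monomials. Already in one variable, this rule characterizes operator monotonicity.

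The second part concerns reaction networks. For first-order, Michaelis--Menten and ping-pong rates, and with arbitrary conservation laws, $N$ negative monomials allow at most $2N+1$ nondegenerate steady states in a trapping region, and this bound is sharp. For Michaelis--Menten kinetics of product form with generic inflows, the number of complex steady states equals the number of monomials. In the absence of conservation laws, their Galois group is the wreath product of symmetric groups along the influence graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a real matrix with image $V\subseteq\R^n$, and let $R$ be a sparse generic matrix with $n$ columns, so that every nonzero entry of $R$ is an indeterminate $t_{\rho m}$ of its own. The polynomial
\[
\Delta:=\det(-SR|_V)
\]
has degree at most one in each indeterminate. Its irreducible factors are described by Murota's theory of layered mixed matrices \cite{Mur}. The signs of its coefficients are a topic of qualitative matrix theory \cite{BDB,HKG}.

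The matrix $SR$ is the Jacobian matrix of
\begin{equation}\label{eq:ode}
\dot x=f(x):=u+S\,r(x),\qquad u\in V,
\end{equation}
with the partial derivatives $\partial r_\rho/\partial x_m$ regarded as symbols. In reaction network theory, $S$ is the stoichiometric matrix, $r$ is the vector of reaction rates, and $u$ is a constant inflow. Kuhrs, Telek and Vassena \cite{KTV} showed that, for $V=\R^n$, the factors of $\Delta$ are governed by the buffering structures of Okada and Mochizuki \cite{OM}. They also determined which steady-state responses are nonzero. These results concern the linearization at a single steady state. We ask what $\Delta$ says about the set of all steady states, and in particular about their number.

One case is classical. If all coefficients of $\Delta$ have the same sign and the rates are monotone, then each coset of $V$ contains at most one positive steady state \cite{CF,BDB,BP}. This injectivity theorem has been recognized as the first case of a multivariate Descartes' rule of signs \cite{MFR}. Craciun, Helton and Williams \cite{CHW} observed that in many examples only a few coefficients have the anomalous sign, and Helton, Klep and Gomez \cite{HKG} developed methods to count them. To our knowledge, this count has not been turned into a bound on the number of steady states. Our main result does so.

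To state it, write $\Delta=\Delta_+\Dm$. Here $\Delta_+$ is the product of the irreducible factors whose coefficients have a single sign, normalized to be positive. The \emph{index} of a nondegenerate steady state $x$ is the sign of $\det(-Df(x)|_V)$. A linearly stable steady state has index $+1$, and a steady state of index $-1$ is unstable. A \emph{trapping region} is a compact convex set on whose boundary $f$ does not vanish and does not point outward (Def.~\ref{def:trap}). Consider the rates
\begin{equation}\label{eq:sat}
r_\rho(x)=\Bigl(c_{\rho0}+\sum_{m}\frac{c_{\rho m}}{x_m}\Bigr)^{-1},\qquad c_{\rho0}\ge0,\quad c_{\rho m}>0,
\end{equation}
where the sum runs over the reactants of $\rho$. They include first-order reactions, the Michaelis--Menten law, and the ping-pong law for several substrates.

\begin{theoremintro}[Rule of signs]\label{thm:A}
Consider a reaction network with $\Delta\ne0$, arbitrary conservation laws, and rates \eqref{eq:sat}. Let $N$ be the number of negative monomials of $\Dm$. Then each compatibility class contains at most $N$ positive steady states of index $-1$. A trapping region contains at most $2N+1$ nondegenerate steady states, and at most $N+1$ linearly stable ones. For every $N$, some network attains all three bounds.
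\end{theoremintro}

The bounds do not involve the number of species or of positive monomials. They extend to operator monotone rates, with monomials weighted by ranks (Thm.~\ref{thm:signs}). Operator monotonicity is also necessary, in the sense of Prop.~\ref{prop:converse}.

The rule of signs can fail for Michaelis--Menten kinetics of product form,
\begin{equation}\label{eq:prod}
r_\rho(x)=a_\rho\prod_m\Bigl(\frac{x_m}{K_{\rho m}+x_m}\Bigr)^{\alpha_{\rho m}},\qquad \alpha_{\rho m}\in\mathbb Z_{>0},
\end{equation}
see Example~\ref{ex:fail}. For these rates, the total number of monomials has an exact meaning. We give a monomial $\prod t_{\rho m}$ the weight $\prod\alpha_{\rho m}$.

\begin{theoremintro}[Number of steady states]\label{thm:B}
Let $\Delta\neq0$. For the rates \eqref{eq:prod}, with generic parameters, generic inflow and a generic compatibility class, the number of complex steady states is the weighted number of monomials of $\Delta$. For all positive parameters, and also under mass-action kinetics, the number of nondegenerate positive steady states in a class is at most the weighted number of monomials of $\Dm$.
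\end{theoremintro}

The third result says that buffering structures account for all the modularity of the nonlinear equations. For $V=\R^n$, the irreducible factors $\Delta_1,\dots,\Delta_p$ of $\Delta$ correspond to blocks of species. We write $i\preceq j$ if block $i$ can be reached from block $j$ in the influence graph of \cite{KTV}.

\begin{theoremintro}[Galois group]\label{thm:C}
Let $V=\R^n$ and $\Delta\ne0$, and consider the rates \eqref{eq:prod} with all $\alpha_{\rho m}=1$, generic parameters and generic inflow. Let $n_i$ be the number of monomials of $\Delta_i$. Then any two complex steady states differ exactly on the species set of a buffering structure. The Galois group consists of all permutations of the steady states that preserve this set for every pair. It is the generalized wreath product of the symmetric groups $\mathfrak S_{n_i}$ along $\preceq$, of order
\[
\prod_{i=1}^p (n_i!)^{\prod_{j\succ i}n_j}.
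\]
\end{theoremintro}

In particular, an irreducible determinant gives the full symmetric group. The steady states can be expressed by radicals if and only if every irreducible factor of $\Delta$ has at most four monomials.

The upper bounds come from one construction. We replace each symbol $t_{\rho m}$ by a divided difference between two steady states. Then $\Delta$ becomes a diagonal matrix, whose rank and inertia can be estimated monomial by monomial. We compare this with earlier work at the ends of Sec.~\ref{sec:inertia}, \ref{sec:signs} and \ref{sec:galois}.

We proceed as follows. Sec.~\ref{sec:alg} treats general systems of the form \eqref{eq:ode}, and Sec.~\ref{sec:rn} turns to reaction networks. Thms.~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sec.~\ref{sec:signs}, \ref{sec:count} and \ref{sec:galois}, respectively. Sec.~\ref{sec:comp} applies them to a larger model, and Sec.~\ref{sec:disc} records what remains open.

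\medskip
\noindent\textbf{Notation.} We put $[n]=\{1,\dots,n\}$. The columns of $S$ are denoted by $S_\rho$, $\rho\in E$, and $S_F$ is the submatrix with columns $F\subseteq E$. Given weights $d_{\rho m}\in\{1,2,\dots,\infty\}$ and a polynomial $P$ in the $t_{\rho m}$, let $\|P\|_d$ be the sum of the weights $\prod d_{\rho m}$ of the monomials $\prod t_{\rho m}$ of $P$. The sums over the monomials with positive and with negative coefficient are $\|P\|_d^{+}$ and $\|P\|_d^{-}$.

\section{Nonlinear systems with a symbolic Jacobian}\label{sec:alg}

\subsection{Secant kernels}
In this section $S\in\R^{n\times E}$ is an arbitrary matrix with image $V$, and $\Pi\subseteq E\times[n]$ is an arbitrary set of positions. We put $R_{\rho m}=t_{\rho m}$ for $(\rho,m)\in\Pi$ and $R_{\rho m}=0$ otherwise, and we assume $\Delta\ne0$.

Since $SR$ maps into $V$, the determinant $\Delta$ is the sum of the principal minors of $-SR$ of size $\dim V$. Multilinearity in the columns gives
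\begin{equation}\label{eq:expand}
\Delta=\sum_\mu c_\mu\prod_{m\in D}t_{\mu(m)m},\qquad c_\mu=\det\bigl(-S_{l,\mu(m)}\bigr)_{l,m\in D}.
\end{equation}
The sum runs over the injective maps $\mu\colon D\to E$ with $D\subseteq[n]$, $|D|=\dim V$ and $(\mu(m),m)\in\Pi$ for all $m\in D$. These maps are the \emph{Child-Selections} of \cite{BF,Vas,VS}. Distinct maps give distinct monomials.

\begin{example}\label{ex:run}
Our running example has $V=\R^n$ with $n\ge2$. The matrix $-SR$ has diagonal entries $t_m+t'_m$, entries $-t_m$ in position $(m+1,m)$ for $m<n$, and the entry $-2t_n$ in position $(1,n)$. Thus
\[
\Delta=\prod_{m=1}^n(t_m+t'_m)-2\prod_{m=1}^n t_m .
\]
There are $2^n$ monomials, and exactly one of them is negative. In a factorization, $t_m$ and $t_m'$ would belong to the same factor, since no monomial contains both. The coefficients would then form a matrix of rank one with at least two rows and two columns and a single negative entry. No such matrix with nonzero entries exists, so $\Delta$ is irreducible.
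\end{example}

Let $\mathbb K$ be $\R$ or $\C$, and let $r$ be a continuously differentiable map on an open set $\Omega\subseteq\mathbb K^n$. Over $\C$ we write $V$ also for its complexification.

\begin{definition}\label{def:kernel}
Functions $k_{\rho m}\colon\Omega\times\Omega\to\mathbb K$, $(\rho,m)\in\Pi$, are \emph{secant kernels} for $r$ if
\[
r_\rho(x)-r_\rho(x')=\sum_{m}k_{\rho m}(x,x')\,(x_m-x'_m),\qquad k_{\rho m}(x,x)=\frac{\partial r_\rho}{\partial x_m}(x)
\]
for all $x,x'\in\Omega$. A kernel $k$ has \emph{rank at most $d$}, or is \emph{positive semidefinite}, if the matrix $(k(x^i,x^j))_{i,j}$ has this property for all $x^1,\dots,x^q\in\Omega$. A \emph{Loewner kernel} is a positive semidefinite kernel with positive values.
\end{definition}

Positive semidefinite secant kernels are the defining property of the L\"owner class of Agler, McCarthy and Young \cite{AMY}, who relate this class to operator monotonicity in several variables.

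\begin{example}\label{ex:kernels}
(a) On $\R^n_{>0}$, the rate \eqref{eq:sat} has the Loewner kernels
\[
k_{\rho m}(x,x')=c_{\rho m}\,\frac{r_\rho(x)}{x_m}\,\frac{r_\rho(x')}{x'_m}
\]
of rank one. To see this, multiply $1/r_\rho(x')-1/r_\rho(x)$ by $r_\rho(x)r_\rho(x')$.

(b) By Loewner's theorem \cite{Don}, a $C^1$ function $g$ on an open interval is operator monotone if and only if its divided difference $(g(x)-g(x'))/(x-x')$ is positive semidefinite. For nonconstant $g$ this is a Loewner kernel. Examples are Hill functions with exponent at most one. A sum of $d$ Michaelis--Menten terms has rank at most $d$.

(c) Let $r_\rho=a\prod_m\varphi_m(x_m)^{\alpha_m}$, where $\varphi_m(z)=z/(K_m+z)$ or $\varphi_m(z)=z$. Changing one variable at a time gives the secant kernels
\[
a\prod_{l<m}\varphi_l(x'_l)^{\alpha_l}\prod_{l>m}\varphi_l(x_l)^{\alpha_l}\cdot\frac{\varphi_m(x_m)-\varphi_m(x'_m)}{x_m-x'_m}\sum_{i=0}^{\alpha_m-1}\varphi_m(x_m)^i\varphi_m(x'_m)^{\alpha_m-1-i}.
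\]
The quotient equals $K_m/((K_m+x_m)(K_m+x'_m))$ or $1$. Hence the rank is at most $\alpha_m$, over both $\R$ and $\C$. For positive parameters and arguments the values are positive. These kernels need not be positive semidefinite.
\end{example}

\subsection{Counting solutions by rank and inertia}\label{sec:inertia}
Fix $u\in V$ and a coset $x^0+V$. A \emph{solution} is a point $x\in\Omega\cap(x^0+V)$ with $u+Sr(x)=0$. It is \emph{nondegenerate} if $J(x):=\det(-S\,Dr(x)|_V)\ne0$. Over $\R$, its \emph{index} is the sign of $J(x)$. We write $P(k(x,x'))$ for the value of a polynomial $P$ at $t_{\rho m}=k_{\rho m}(x,x')$.

\begin{lemma}[Diagonalization]\label{lem:diag}
For solutions $x$ and $x'$, the number $\Delta(k(x,x'))$ equals $J(x)$ if $x=x'$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The case $x=x'$ is part of Def.~\ref{def:kernel}. Otherwise $x-x'$ is a nonzero vector of $V$, and $S\,k(x,x')(x-x')=S(r(x)-r(x'))=0$.
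\end{proof}

\begin{theorem}[Rank and inertia bounds]\label{thm:inertia}
Let $r$ have secant kernels $k_{\rho m}$ of rank at most $d_{\rho m}$. Let $\Delta=PQ$ be a factorization such that $Q(k(x,x'))\neq0$ for all $x,x'\in\Omega$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are at most $\|P\|_d$ nondegenerate solutions.
\item Suppose that $\mathbb K=\R$, that the kernels are positive semidefinite, and that $Q(k(x,x'))>0$. Then at most $\|P\|_d^+$ solutions have index $+1$, and at most $\|P\|_d^-$ have index $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x^1,\dots,x^q$ be distinct nondegenerate solutions, and put $B=(P(k(x^i,x^j)))_{i,j}$. By Lemma~\ref{lem:diag}, the matrix $B$ is diagonal with nonzero diagonal entries. Write $P=\sum_\nu p_\nu t^\nu$. Then
\[
B=\sum_\nu p_\nu B_\nu ,
\]
where $B_\nu$ is the entrywise product of the matrices $(k_{\rho m}(x^i,x^j))_{i,j}$ over the variables of $t^\nu$. The empty product is the all-ones matrix. Rank is submultiplicative under entrywise products, so $\rank B_\nu$ is at most the weight of $t^\nu$. This proves (i).

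For (ii), let all $x^i$ have the same index $\varepsilon$, so that $\varepsilon B$ is positive definite. Each $B_\nu$ is positive semidefinite by the Schur product theorem. Therefore
\[
\sum_{\varepsilon p_\nu>0}|p_\nu|B_\nu=\varepsilon B+\sum_{\varepsilon p_\nu<0}|p_\nu|B_\nu
\]
is positive definite and has rank $q$. The rank of the left-hand side is at most $\|P\|_d^{\varepsilon}$.
\end{proof}

The kernel $\Delta(k(x,x'))$ is a multivariate Bezoutian. Lemma~\ref{lem:diag} and the use of its inertia go back to Hermite and Sylvester, see \cite{BCRS} for polynomial systems and \cite{SV} for functions on real curves. Secant matrices also underlie injectivity theorems \cite{BP}. Kummer and Vinzant \cite{KV} represent the Chow form of a reciprocal linear space by a sum of rank-one forms indexed by the bases of a matroid, and use its definiteness. That construction is the closest one we know to the case of the rates \eqref{eq:sat}. What Thm.~\ref{thm:inertia} adds is that, for Loewner kernels, every monomial of $\Delta$ contributes a semidefinite form with the sign of its own coefficient.

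\subsection{Operator monotonicity is necessary}
A \emph{M\"obius term} on an interval $I'$ is a function $a/(\kappa-x)$ with $a>0$ and $\kappa$ outside the closure of $I'$. Its divided difference is a Loewner kernel of rank one.

\begin{prop}\label{prop:converse}
For a smooth function $g$ on an open interval $I$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The function $g$ is operator monotone.
\item For every $N\ge0$, every open interval $I'\subseteq I$, every $c\in\R$ and all sums $h_+,h_-$ of $N$ M\"obius terms on $I'$, the function $c+g+h_+-h_-$ has at most $N$ zeros in $I'$ with negative derivative.
\end{enumerate}
\end{prop}

\begin{proof}
That (i) implies (ii) is the case $n=1$, $Q=1$ of Thm.~\ref{thm:inertia}(ii). Assume (ii), and fix $x_0\in I$.

Let $q$ be a real polynomial of degree $N$ with distinct real roots $\kappa_i\ne x_0$. We claim that $(gq^2)^{(2N+1)}(x_0)\ge0$. Otherwise this derivative is negative on a small interval $I'\ni x_0$ whose closure lies in $I$ and contains no $\kappa_i$. Let $p$ be the polynomial of degree at most $2N$ that interpolates $gq^2$ at points $x_1<\dots<x_{2N+1}$ of $I'$. By the interpolation error formula, $g-p/q^2$ is $\prod_j(x-x_j)$ times a negative function on $I'$. It thus has $N+1$ zeros with negative derivative. The partial fraction expansion
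\[
-\frac{p}{q^2}=c+\sum_{i=1}^N\Bigl(\frac{\beta_i}{\kappa_i-x}+\frac{\gamma_i}{(\kappa_i-x)^2}\Bigr)
\]
is the $C^1$-limit on $I'$, as $T\to\infty$, of
\[
c+\sum_{i=1}^N\frac{T+\beta_i}{\kappa_i-\gamma_i/T-x}-\sum_{i=1}^N\frac{T}{\kappa_i-x}.
\]
Simple zeros persist, which contradicts (ii) for large $T$ and proves the claim.

Let $g_j=g^{(j)}(x_0)/j!$, and define a linear functional on $\R[z]$ by $\ell(z^j)=g_{j+1}$. For $w\in\R[z]$ of degree $N$, put $q(x)=(x-x_0)^Nw(1/(x-x_0))$. The coefficient of $(x-x_0)^{2N+1}$ in $gq^2$ is $\ell(w^2)$. By the claim and by continuity, $\ell(w^2)\ge0$ whenever $w$ has only real roots.

For $\epsilon>0$, consider the quadratic form $w\mapsto\ell(w^2)+\epsilon\int_0^1w^2$. Suppose that it is positive definite in degrees less than $N$. Its monic orthogonal polynomial of degree $N$ is then the characteristic polynomial of a real symmetric tridiagonal matrix, and has only real roots. The form is positive on this polynomial, hence positive definite in degrees up to $N$. By induction, and letting $\epsilon\to0$, all Hankel matrices $(g_{i+j+1})_{0\le i,j\le N}$ are positive semidefinite. By the theorem of Dobsch and Donoghue \cite{Don}, a smooth function with this property at every $x_0\in I$ is operator monotone.
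\end{proof}

\section{Reaction networks}\label{sec:rn}

\subsection{Networks, kinetics and steady states}
A reaction network has species $X_1,\dots,X_n$ and a set $E$ of reactions. The column $S_\rho$ is the net change caused by the reaction $\rho$, and $(\rho,m)\in\Pi$ if and only if $X_m$ is a reactant of $\rho$. The concentrations evolve by \eqref{eq:ode}, where $u=0$ is allowed. For $x^0\in\R^n_{>0}$, the set $(x^0+V)\cap\R^n_{\ge0}$ is a \emph{compatibility class}. The network has conservation laws if $V\neq\R^n$. Steady states are the solutions in the sense of Sec.~\ref{sec:inertia}, and nondegeneracy and stability are understood within the class. We continue to assume $\Delta\ne0$.

We speak of \emph{Loewner kinetics} of rank $d$ if $r$ has Loewner secant kernels on $\R^n_{>0}$ of rank at most $d_{\rho m}$.

\begin{definition}\label{def:trap}
A \emph{trapping region} is a compact convex subset $C$ of a compatibility class, with nonempty interior in $x^0+V$, such that $f$ extends continuously to $C$ and, at every boundary point, is a nonzero vector of the tangent cone of $C$.
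\end{definition}

For instance, a bounded forward invariant class without boundary steady states is a trapping region.

\subsection{The rule of signs}\label{sec:signs}

\begin{theorem}[Rule of signs, Theorem~\ref{thm:A}]\label{thm:signs}
Consider Loewner kinetics of rank $d$, and let $N=\|\Dm\|_d^-$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Each compatibility class contains at most $N$ positive steady states of index $-1$, and at most $\|\Dm\|_d^+$ of index $+1$.
\item A trapping region contains at most $N+1$ steady states of index $+1$. Hence it contains at most $2N+1$ nondegenerate steady states, and at most $N+1$ linearly stable ones.
\end{enumerate}
\end{theorem}

\begin{proof}
Loewner kernels have positive values, so $\Delta_+(k(x,x'))>0$. Part (i) is Thm.~\ref{thm:inertia}(ii) with $P=\Dm$ and $Q=\Delta_+$.

For (ii), let $C$ be a trapping region. Its interior points are positive. Choose such a point $c$. At a boundary point $x$ and for $0<\lambda\le1$, the vector $(1-\lambda)f(x)+\lambda(c-x)$ lies in the interior of the tangent cone, so it is nonzero. It is also nonzero for $\lambda=0$. Thus $-f$ has the same Brouwer degree on $C$ as $x-c$, namely $1$.

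Take finitely many steady states of index $+1$ in $C$. By Sard's theorem there are arbitrarily small $u'\in V$ for which all zeros of $f+u'$ in $C$ are nondegenerate. The chosen steady states persist with their index, and the degree remains $1$. By (i), at most $N$ zeros of $f+u'$ have index $-1$. So at most $N+1$ have index $+1$.
\end{proof}

For the rates \eqref{eq:sat} we have $d_{\rho m}=1$ by Example~\ref{ex:kernels}(a). The next example completes the proof of Thm.~\ref{thm:A}.

\begin{example}[Sharpness]
Choose $0<x_1<\dots<x_{2N+1}$ and $0<K_1<\dots<K_{2N+1}$, and write
\[
f(x)=-\prod_{j=1}^{2N+1}\frac{x-x_j}{x+K_j}=f(0)+\sum_{j=1}^{2N+1}\frac{b_jx}{K_j+x}.
\]
We have $f(0)>0$, and the residue at $-K_j$ shows that $b_j$ has sign $(-1)^j$. So $f$ comes from an inflow, $N+1$ reactions $X\to0$ and $N$ reactions $X\to2X$, with Michaelis--Menten rates. The polynomial $\Delta$ is linear with $N$ negative monomials. The trapping region $[0,x_{2N+1}+1]$ contains $N+1$ stable steady states and $N$ of index $-1$.
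\end{example}

\begin{example}\label{ex:cycle}
The determinant of Example~\ref{ex:run} belongs to the autocatalytic cycle
\[
X_1\to X_2\to\dots\to X_n\to2X_1,\qquad X_m\to0\quad(m\in[n]),
\]
where $t'_m$ is the symbol of the $m$-th outflow. Supply $X_1$ at a constant positive rate, and give the cycle Michaelis--Menten rates. Let each outflow rate be a positive linear term plus any number of Michaelis--Menten terms. The negative monomial contains no $t'_m$, so $N=1$.

For large $T$, the simplex $\{x\ge0,\ \sum x_m\le T\}$ is a trapping region. Indeed, $\sum f_m<0$ when $\sum x_m\ge T$. Moreover $f_m\ge0$ when $x_m=0$, with strict inequality for the first vanishing coordinate. Hence there are at most three nondegenerate steady states, whatever the length of the cycle and the number of outflow terms.
\end{example}

\begin{example}[Failure for product-form rates]\label{ex:fail}
Take $X\to2X$ with rate $x$, and $q$ reactions $2X\to X$ with rates $8K_i(x/(K_i+x))^2$, where $K_i=400^i$. Then $\Delta$ has a single negative monomial, whose kernel has rank one. Without inflow,
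\[
\frac{f(x)}{x}=1-\sum_{i=1}^q\frac{8K_ix}{(K_i+x)^2}.
\]
At $x=K_j$ the sum is at least $2$. At $x=20K_j$ it is at most $16\sum_{i\ge0}20^{-2i-1}<1$. For almost every small inflow, each interval $(K_j,20K_j)$ therefore contains a steady state of index $-1$. So Thm.~\ref{thm:signs} needs its hypothesis even on the reactions that occur only in positive monomials.
\end{example}

If $\Delta$ has no coefficients of opposite signs, then $\Dm$ is constant and Thm.~\ref{thm:signs}(i) is the injectivity theorem for Loewner kinetics. Descartes-type rules allowing several solutions are known for sparse polynomial systems, for circuits by \cite{BD,BDF} and for general supports by recent work of Bihan \cite{Bih}. They are obtained from Gale duality and Rolle-type arguments, and are stated in terms of the coefficients and exponents of the system. Thm.~\ref{thm:signs} concerns different nonlinearities, and its proof uses neither tool.

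\subsection{The number of complex steady states}\label{sec:count}
We now turn to the rates \eqref{eq:prod} and write $\varphi_{\rho m}(z)=z/(K_{\rho m}+z)$. A complex steady state is a solution in the set where all $K_{\rho m}+x_m$ are nonzero. The following result holds for arbitrary $S$ and $\Pi$ with $\Delta\neq0$.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:count}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For the rates \eqref{eq:prod} with positive parameters, and for mass-action rates with exponents $\alpha_{\rho m}$, each class contains at most $\|\Dm\|_\alpha$ nondegenerate positive steady states.
\item For the rates \eqref{eq:prod} with generic $a$, $K$, $u\in V$ and $x^0$, the coset $x^0+V$ contains exactly $\|\Delta\|_\alpha$ complex steady states. All of them are nondegenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Thm.~\ref{thm:inertia}(i) and Example~\ref{ex:kernels}(c), with $Q=\Delta_+$.

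For (ii), the steady states are the fibres of the map
\begin{equation}\label{eq:pi}
\pi\colon(x,a,K)\longmapsto(-Sr(x),\ x+V,\ a,\ K)
\end{equation}
between smooth irreducible varieties of equal dimension. By generic smoothness, a generic fibre consists of finitely many nondegenerate steady states. There are at most $\|\Delta\|_\alpha$ of them, by Thm.~\ref{thm:inertia}(i) with $Q=1$. Nondegenerate solutions persist under perturbation, so it suffices to find one fibre with $\|\Delta\|_\alpha$ nondegenerate points.

Fix nonzero $a_\rho$ and pairwise distinct nonzero $K_{\rho m}$. Choose $u^0\in V$ with nonzero coordinates in every basis of $V$ formed by columns of $S$. Choose $x^0$ such that, whenever the projection $V\to\C^D$ is bijective, the point of $x^0+V$ that vanishes on $D$ has no other zero coordinate. Both conditions hold generically. Let $A$ be a common multiple of all $\alpha_{\rho m}$. For small $\epsilon$, consider the inflow $\epsilon^{-A}u^0$ and the coset $\epsilon^{-A}x^0+V$.

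Let $\mu\colon D\to E$ satisfy $c_\mu\neq0$ in \eqref{eq:expand}. Then the columns $S_{\mu(m)}$ form a basis of $V$, and $V\to\C^D$ is bijective. We use coordinates $w\in(\C^*)^D$ on the coset, given by
\[
x_m=-K_{\mu(m)m}+\epsilon^{A/\alpha_{\mu(m)m}}\,w_m\qquad(m\in D).
\]
For $l\notin D$, the coordinate $x_l$ is a nonzero multiple of $\epsilon^{-A}$ plus a linear function of $(x_m)_{m\in D}$. Hence $\varphi_{\rho l}(x_l)$ is holomorphic at $\epsilon=0$ with value $1$. For $m\in D$ and $\rho\neq\mu(m)$, the factor $\varphi_{\rho m}(x_m)$ is holomorphic at $\epsilon=0$ with a nonzero value that does not depend on $w$. Since $\mu$ is injective, each rate $r_{\mu(m)}$ has exactly one singular factor, and the other rates have none. Thus $\epsilon^Af$ is holomorphic at $\epsilon=0$, and
\[
\epsilon^Af=u^0+\sum_{m\in D}\gamma_m\,w_m^{-\alpha_{\mu(m)m}}\,S_{\mu(m)}+O(\epsilon)
\]
with constants $\gamma_m\ne0$. At $\epsilon=0$ there are $\prod_m\alpha_{\mu(m)m}$ nondegenerate zeros, which persist for small $\epsilon\neq0$. As $\epsilon\to0$, the corresponding steady states satisfy $x_m\to-K_{\mu(m)m}$ for $m\in D$ and $x_l\to\infty$ for $l\notin D$. So different maps $\mu$ give different steady states, and we have found $\|\Delta\|_\alpha$ of them.
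\end{proof}

\subsection{Buffering structures and pairs of steady states}
For the rest of Sec.~\ref{sec:rn} we assume $V=\R^n$ and $\alpha_{\rho m}=1$. Let $\Sigma$ be the set of steady states over an algebraic closure of $\C(u,a,K)$, and let $G$ be the Galois group acting on $\Sigma$. It coincides with the monodromy group of $\pi$. Its orbits on $\Sigma\times\Sigma$ correspond to the components of the fibre square of $\pi$ that dominate the parameter space \cite{Har}. The source of $\pi$ is irreducible, so $G$ is transitive.

For $D\subseteq[n]$, let $E(D)$ be the set of reactions with a reactant in $D$. A monomial of $\Delta$ shows that $\rank S_{E(D)}\ge|D|$. We call $D$ \emph{tight} if equality holds. A \emph{buffering structure} is a pair $(D,E')$ with $E'\supseteq E(D)$ and $\rank S_{E'}=|D|$, see \cite{OM} and \cite[\S3.2]{KTV}. Thus the tight sets are the species sets of the buffering structures.

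We use the results of \cite[\S3.4, \S3.6]{KTV} in the following form, omitting the blocks that contain no species. There are a partition $[n]=D_1\sqcup\dots\sqcup D_p$ and a partial order $\preceq$ on $[p]$ with three properties.
\begin{enumerate}[label=(B\arabic*)]
\item The tight sets are the unions of the $D_i$ over the order ideals of $\preceq$.
\item We have $\Delta=\Delta_1\cdots\Delta_p$, where the real polynomial $\Delta_i$ is irreducible and involves only variables $t_{\rho m}$ with $m\in D_i$.
\item If $i\preceq j$ and $m\in D_j$, then there is a reaction $\rho$ with reactant $X_m$ such that $((SR)^{-1}S_\rho)_l\ne0$ for all $l\in D_i$.
\end{enumerate}
The $\Delta_i$ are also irreducible over $\C$, since Murota's criterion \cite[Thm.~4.5.6]{Mur} does not depend on the field. For (B3), take a reaction of the $j$-th block with reactant $X_m$, which exists because the diagonal block has no zero column, and apply the influence theorem of \cite[\S3.6]{KTV}.

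Let $D$ be tight, and let $V_D$ be the span of $S_{E(D)}$. Modulo $V_D$, the steady-state equations involve only the species outside $D$ and the reactions outside $E(D)$. They form a square system of the same type, which we call the \emph{quotient by $D$}.

\begin{lemma}\label{lem:quot}
The determinant of the quotient by $D$ is a constant multiple of $\prod_{D_i\not\subseteq D}\Delta_i$. Properties \textnormal{(B1)--(B3)} hold for the quotient and the remaining blocks. The steady states of the quotient are exactly the restrictions of the points of $\Sigma$ to $[n]\setminus D$.
\end{lemma}

\begin{proof}
The matrix $SR$ maps the coordinate subspace of $D$ into $V_D$, and the two spaces have the same dimension. So $SR$ is block triangular in suitable bases. One diagonal block involves only variables $t_{\rho m}$ with $m\in D$. The other involves only those with $m\notin D$, and is the symbolic Jacobian of the quotient. This gives the determinant and (B2). It also shows that the entries $((SR)^{-1}S_\rho)_l$ with $l\notin D$ are the same for the quotient, and vanish for $\rho\in E(D)$. This gives (B3). A set $D'$ is tight for the quotient if and only if $D\cup D'$ is tight, which gives (B1). Finally, the restrictions are steady states of the quotient, and the latter form a single Galois orbit.
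\end{proof}

\begin{prop}\label{prop:pairs}
For $x,x'\in\Sigma$, the set $D(x,x')=\{m\mid x_m\neq x'_m\}$ is tight. The group $G$ is transitive on the ordered pairs with a given set $D(x,x')$.
\end{prop}

\begin{proof}
The points of $\Sigma$ have nonzero coordinates, since the source of $\pi$ is irreducible. For $D\subseteq[n]$ and $F\subseteq E(D)$, let $Z(D,F)$ consist of the points $(x,x',a,K)$ with nonzero coordinates such that
\[
Sr(x)=Sr(x'),\qquad D(x,x')=D,\qquad\{\rho\mid r_\rho(x)\neq r_\rho(x')\}=F.
\]
For $m\in D$, replace the coordinate $K_{\rho m}$ by $\tau_{\rho m}=\varphi_{\rho m}(x_m)/\varphi_{\rho m}(x'_m)$. This is an invertible M\"obius transformation, because $x_m\ne x'_m$. For $\rho\in F$, replace $a_\rho$ by $w_\rho=r_\rho(x)-r_\rho(x')$. In these coordinates, $Z(D,F)$ is an open subset of the irreducible variety
\[
\sum_{\rho\in F}w_\rho S_\rho=0,\qquad\prod_{m\in D,\ (\rho,m)\in\Pi}\tau_{\rho m}=1\quad\text{for }\rho\in E(D)\setminus F .
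\]
If $Z(D,F)$ is nonempty, its dimension is therefore
\[
n+|E|+|\Pi|+|D|-|E(D)\setminus F|-\rank S_F .
\]

Every dominating component of the fibre square is the closure of some $Z(D,F)$, and has dimension $n+|E|+|\Pi|$. For such a component,
\[
|D|=|E(D)\setminus F|+\rank S_F\ \ge\ \rank S_{E(D)}\ \ge\ |D| .
\]
So $D$ is tight, and every element of $E(D)\setminus F$ is a coloop of the column matroid of $S_{E(D)}$. The set $F$ is the support of the kernel vector $w$, so it contains no coloop. Hence $D$ determines $F$, and at most one dominating component belongs to $D$.
\end{proof}

\subsection{The Galois group}\label{sec:galois}
By Prop.~\ref{prop:pairs}, it remains to produce transpositions. They come from the hypersurfaces $\Delta_i=0$, where zero-eigenvalue bifurcations occur.

\begin{lemma}[A single fold]\label{lem:fold}
Suppose that $i\preceq j$ for all $j\in[p]$, and that $\Delta_i$ is not a monomial. Then there is an irreducible hypersurface $H=\{h=0\}$ of parameters whose local monodromy at a general point is a transposition of $\Sigma$. The polynomial $h$ involves $a_\rho$ for some $\rho\in E(D_i)$.
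\end{lemma}

\begin{proof}
\emph{Step 1: the critical locus.} Work on the open set where all $x_m$, $a_\rho$, $K_{\rho m}$ and $K_{\rho m}+x_m$ are nonzero. There we put
\[
t_{\rho m}=\frac{\partial r_\rho}{\partial x_m}=\frac{r_\rho K_{\rho m}}{x_m(K_{\rho m}+x_m)} .
\]
These equations can be solved rationally for $K$, and then $r$ determines $a$. So $(x,r,t)$ identifies our open set with the subset of affine space where all coordinates and all $r_\rho-x_mt_{\rho m}$ are nonzero. The Jacobian determinant of $\pi$, in the coordinates $(x,a,K)$, is $\Delta(t)$.

The set $\Gamma=\{\Delta_i(t)=0\}$ is a nonempty irreducible hypersurface. By (B2), $\Delta$ vanishes to first order at its general point. There $SR$ has corank one, so $\adj(SR)=vq^\top$ with right and left kernel vectors $v$ and $q$, and
\begin{equation}\label{eq:adj}
\frac{\partial\det(SR)}{\partial t_{\rho m}}=v_m\,q^\top S_\rho .
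\end{equation}

\emph{Step 2: the left kernel vector.} For each species $m$, choose a reaction $\rho=\rho(m)$ as in (B3). We claim that $q^\top S_\rho\ne0$ at a general point of $\Gamma$. Otherwise $\Delta_i$ divides every entry of $\adj(SR)S_\rho$. These entries have degree at most one in each variable, so the quotients do not involve the variables of $\Delta_i$. The same then holds for $(SR)^{-1}S_\rho$. But if $t_{\sigma l}$ is a variable of $\Delta_i$, then $l\in D_i$ and $S_\sigma\ne0$, so that
\[
\frac{\partial}{\partial t_{\sigma l}}(SR)^{-1}S_\rho=-\bigl((SR)^{-1}S_\rho\bigr)_l\,(SR)^{-1}S_\sigma\neq0
\]
by (B3). This proves the claim.

\emph{Step 3: $\pi$ is a fold along $\Gamma$.} The kernel of $d\pi$ is spanned by the direction $v$ in $x$, with $a$ and $K$ fixed. By \eqref{eq:adj}, the derivative of $\det(SR)$ in this direction is $\Phi=\sum_\rho(q^\top S_\rho)\,D^2r_\rho(v,v)$. We have
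\[
\frac{\partial^2r_\rho}{\partial x_l\,\partial x_m}=\frac{t_{\rho l}t_{\rho m}}{r_\rho}\quad(l\neq m),\qquad\frac{\partial^2r_\rho}{\partial x_m^2}=\frac{2t_{\rho m}^2}{r_\rho}-\frac{2t_{\rho m}}{x_m}.
\]
The terms containing $1/x_m$ cancel in $\Phi$, because $q^\top SR=0$. Thus
\[
\Phi=\sum_\rho\frac{q^\top S_\rho}{r_\rho}\Bigl[\Bigl(\sum_mt_{\rho m}v_m\Bigr)^2+\sum_m(t_{\rho m}v_m)^2\Bigr].
\]
The real points of $\{\Delta_i=0\}$ are Zariski dense, as $\Delta_i$ has degree one in each of its variables. Choose a general real point $t$, and real $v$ and $q$. For a variable $t_{\rho m}$ of $\Delta_i$, the derivative \eqref{eq:adj} is nonzero at $t$. So the coefficient of $1/r_\rho$ in $\Phi$ is nonzero. The $r_\rho$ are coordinates independent of $t$, hence $\Phi\not\equiv0$ on $\Gamma$.

Near a general point $\xi\in\Gamma$, the map $\pi$ therefore has the normal form $(z_1,z')\mapsto(z_1^2,z')$. The closure of $\pi(\Gamma)$ is an irreducible hypersurface $H=\{h=0\}$.

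\emph{Step 4: $H$ determines the fold point.} The tangent space of $H$ at $\pi(\xi)$ is the image of $d\pi$. So $dh$ is a nonzero multiple of
\[
q^\top du+\sum_\rho(q^\top S_\rho)\,r_\rho\Bigl(\frac{da_\rho}{a_\rho}-\sum_m\frac{dK_{\rho m}}{K_{\rho m}+x_m}\Bigr).
\]
Fix $m$, let $\rho=\rho(m)$, and abbreviate $a=a_\rho$ and $K=K_{\rho m}$. By Step 2, the partial derivatives $h_a$ and $h_K$ are nonzero at $\pi(\xi)$, and
\begin{equation}\label{eq:recover}
a\,h_a+\bigl(K+x_m(\xi)\bigr)h_K=0 .
\end{equation}
Taking $m\in D_i$ proves the last assertion of the lemma.

\emph{Step 5: no other branch is ramified.} Choose local coordinates $(h,\tau)$ at the general point $\pi(\xi)$ of $H$. Every steady state is a convergent Puiseux series $x$ in $h$ with coefficients holomorphic in $\tau$. The operator $a\partial_a+(K+x_m)\partial_K$ annihilates the rates at fixed $x$. By implicit differentiation it annihilates every coordinate $x_l$ of the steady state. In our coordinates this reads
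\begin{equation}\label{eq:pde}
\bigl(ah_a+(K+x_m)h_K\bigr)\,\partial_hx_l+\sum_\nu\bigl(a\,\partial_a\tau_\nu+(K+x_m)\,\partial_K\tau_\nu\bigr)\,\partial_{\tau_\nu}x_l=0 .
\end{equation}

Suppose that $x_m$ has leading exponent $-\gamma<0$, and take $l=m$. The first term of \eqref{eq:pde} has order exactly $-2\gamma-1$, while the sum has order at least $-2\gamma$. This is impossible, so all coordinates of $x$ are bounded.

Suppose now that $x$ is not single-valued. Let $\gamma>0$ be the least non-integer exponent occurring in any coordinate, and let it occur in $x_l$ with coefficient $c(\tau)$. The coefficient of $h^{\gamma-1}$ in \eqref{eq:pde} is $\gamma c(\tau)$ times the value of $ah_a+(K+x_m)h_K$ at $h=0$. So this value vanishes, for every $m$. By \eqref{eq:recover}, the branch $x$ converges to $x(\xi)$. By Step 3 exactly two branches do so, and the monodromy exchanges them. All other branches are fixed.
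\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:galois}
The group $G$ equals the group $G'$ of all permutations of $\Sigma$ that preserve $D(x,x')$ for every pair. It is the generalized wreath product of the groups $\mathfrak S_{n_i}$ along $\preceq$, and has order $\prod_i(n_i!)^{\prod_{j\succ i}n_j}$.
\end{theorem}

\begin{proof}
Galois automorphisms preserve equalities of coordinates, so $G\subseteq G'$. Number the blocks so that $j\succ i$ implies $j<i$. Let $\Sigma^{(i)}$, $\Sigma_i$ and $\Sigma_i^-$ be the sets of restrictions of the points of $\Sigma$ to
\[
\bigcup_{j\le i}D_j,\qquad\bigcup_{j\succeq i}D_j,\qquad\bigcup_{j\succ i}D_j,
\]
respectively. The complements of these three unions are tight by (B1). By Lemma~\ref{lem:quot} and Thm.~\ref{thm:count}, we have $|\Sigma_i|=\prod_{j\succeq i}n_j$ and $|\Sigma_i^-|=\prod_{j\succ i}n_j$. Since $G$ is transitive, each fibre of $\Sigma_i\to\Sigma_i^-$ has $n_i$ elements. Let $W_i$ be the product of the symmetric groups of these fibres.

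The group $G'$ acts on all these sets. An element that acts trivially on $\Sigma^{(i-1)}$ acts on $\Sigma_i$ by an element of $W_i$, and this element determines its action on $\Sigma^{(i)}$. Hence $|G'|\le\prod_i|W_i|$.

Let $G_i$ be the subgroup of $G$ that acts trivially on $\Sigma^{(i-1)}$. It suffices to show that $G_i$ induces all of $W_i$, for then $|G|\ge\prod_i|W_i|$. We may assume $n_i\ge2$. Apply Lemma~\ref{lem:fold} to the quotient whose steady states are $\Sigma_i$. The resulting hypersurface $H$ depends on some $a_\rho$ with $\rho\in E(D_i)$. The equations for $\Sigma^{(i-1)}$ do not contain $a_\rho$, so a small loop around a general point of $H$ acts trivially on $\Sigma^{(i-1)}$. Thus $G_i$ induces a transposition in $W_i$.

Now apply Prop.~\ref{prop:pairs} to the same quotient. Two distinct points in one fibre of $\Sigma_i\to\Sigma_i^-$ differ on a nonempty tight subset of $D_i$, that is, on $D_i$. So $G$ is transitive on such pairs. As $G_i$ is normal in $G$, it induces every transposition in every fibre, and hence all of $W_i$. This proves $G=G'$ and the formula for the order.

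Finally, number the elements of each fibre of $\Sigma_i\to\Sigma_i^-$ by $[n_i]$. This gives an injection $\Sigma\to\prod_i[n_i]$, which is bijective by counting. Each element of $G$ permutes the $i$-th label in a way that depends only on the labels $j\succ i$. The generalized wreath product \cite{BPRS} is by definition the group of all such permutations, and it has the same order as $G$.
\end{proof}

The plan of combining transitivity on pairs with a transposition is due to Harris \cite{Har}. The derivative in Step 2 of Lemma~\ref{lem:fold} is the transitivity argument of Brehm and Fiedler \cite{BF}. Esterov \cite{Est} proved that reduced irreducible sparse systems with independent generic coefficients have the full symmetric group. That theorem does not apply here, since each rate enters several equations. Galois groups of particular mass-action systems were studied by Adams \cite{Ada}. For mass-action kinetics, the number of complex steady states can be computed by tropical intersection theory \cite{FHH}. Okada, Tsai and Mochizuki \cite{OTM} showed that a bifurcation inside a buffering structure is confined to it. Prop.~\ref{prop:pairs} is a global converse: for generic parameters, no other pattern of differences between steady states occurs.

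\section{Computations}\label{sec:comp}

The bounds above require only the monomials of the irreducible factors of $\Delta$, and no nonlinear equation has to be solved. For the nominal cell model, which has $47$ species and $106$ reactions, these factors were computed in \cite[\S4]{KTV}. The factors that are not monomials have
\[
2,\quad2,\quad2,\quad3,\quad4,\quad4,\quad11,\quad114,\quad57341
\]
terms. Equip this network with the rates \eqref{eq:prod} with all exponents one, and add generic inflows. By Thm.~\ref{thm:count}, it has exactly $27{,}611{,}755{,}776$ complex steady states. By Thm.~\ref{thm:galois}, they can be found block by block, with at most $57341$ solutions at each step. The alternating group on $57341$ letters is a composition factor of the Galois group, so the largest step cannot be split further.

The running example shows how much the signs can save. Give the cycle of Example~\ref{ex:cycle} Michaelis--Menten rates throughout, and generic inflows. It has $2^n$ complex steady states, with Galois group $\mathfrak S_{2^n}$. Yet a trapping region contains at most three of them.

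\section{Discussion}\label{sec:disc}

The symbolic Jacobian determinant is defined by linearization, but each of its features has a global meaning. Its monomials count the complex steady states of a Michaelis--Menten network. Its irreducible factors, ordered by influence, give their Galois group. For operator monotone rates, its negative coefficients bound the number of positive steady states. The two counting results allow arbitrary conservation laws.

The results have limits. The rule of signs does not cover bimolecular mass-action reactions or general product-form rates. For these we obtain only the weaker bound of Thm.~\ref{thm:count}(i), and Example~\ref{ex:fail} shows that for product-form rates the negative monomials alone do not suffice. The bound $2N+1$ is attained for every $N$, but we do not claim that it is attained by every network. The exact count needs generic inflows, without which it is only an upper bound for the nondegenerate steady states.

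Two questions remain open. We do not know whether the bound $2N+1$ holds without a trapping region. It would also be natural to extend Thm.~\ref{thm:C} to networks with conservation laws.

\end{document}
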